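\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate,hyperref}
\numberwithin{equation}{section}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\bd}{\partial}
\newcommand{\QQ}{\mathcal{Q}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\lcm}{lcm}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\zero}{zero}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title[Periods of Colorings, Tensions and Flows]{Periods of the Coloring, Tension and Flow Quasipolynomials of Cell Complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{cell complex, quasipolynomial, period collapse, inside-out polytope, flows, tensions}
\subjclass[2020]{05A15, 05C21, 52B20, 52C35}

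\begin{abstract}
Beck, Breuer, Godkin and Martin showed that the modular and the integral colorings, tensions and flows of a cell complex are counted by quasipolynomials. We ask whether the known upper bounds on their periods are attained. In the modular case we find the periods exactly, extending a theorem of Higashitani, Tran and Yoshinaga from colorings to tensions and flows. In the integral case the bound is the denominator of an inside-out polytope, and we show that for all three functions the period can stay bounded while the denominator tends to infinity. The chromatic function can even be a polynomial, and the tension and flow functions can have period dividing $48$. For tension and flow functions of a fixed degree at least six, the largest denominator compatible with period at most $p$ is $\exp(p^{\Theta(1)})$. In degree at most three, period one forces denominator one.
\end{abstract}

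\maketitle

\section{Introduction}

This paper concerns the periodicity that appears when colorings, tensions and flows are counted on a cell complex instead of a graph. We first recall the situation for graphs, where there is none.

The proper colorings of a graph with values in $\Z_k=\Z/k\Z$ are counted by a polynomial in $k$, and so are its nowhere-zero $\Z_k$-tensions and $\Z_k$-flows \cite{Tutte}. Kochol \cite{Kochol,KocholTension} proved that the numbers of nowhere-zero flows and tensions with integer values between $-k+1$ and $k-1$ are polynomials as well. The common reason is that the incidence matrix of a graph is totally unimodular.

Beck, Breuer, Godkin and Martin \cite{BBGM} replaced the incidence matrix by the top boundary matrix $\bd$ of a cell complex $X$. They obtained six counting functions,
\begin{align*}
\chi^*_X(k),\ \tau^*_X(k),\ \varphi^*_X(k) &\qquad\text{(modular: values in $\Z_k$)},\\
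\chi_X(k),\ \tau_X(k),\ \varphi_X(k) &\qquad\text{(integral: values in $\{-k+1,\dots,k-1\}$)},
\end{align*}
for proper colorings, nowhere-zero tensions and nowhere-zero flows respectively, and proved that all six are quasipolynomials satisfying reciprocity laws. Their proofs bound the periods. A modular period divides the least common multiple $D(X)$ of the invariant factors of all column submatrices of $\bd$. An integral period divides the denominator of an inside-out polytope, in the sense of Beck and Zaslavsky \cite{inout}. The best possible form of these theorems would say that the bounds are equalities. When a period is smaller than its bound, one speaks of \emph{period collapse}.

The first question at the end of \cite{BBGM} asks whether the period of $\chi^*_X$ can collapse to~$1$. This function is the characteristic quasipolynomial of Kamiya, Takemura and Terao \cite{KTT}, and Higashitani, Tran and Yoshinaga \cite{HTY} proved that its period is exactly $D(X)$ if $\bd$ has no zero column. In Section~\ref{modular-section} we use their method to find the other two modular periods. They also equal $D(X)$, provided that $X$ has no loops (for tensions) or no coloops (for flows). For flows we give a formula valid for every complex.

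Our main results, in Section~\ref{integral-section}, show that the integral functions behave in the opposite way.
\begin{itemize}
\item The integral chromatic function can have any prescribed period, including~$1$, while its denominator is divisible by any prescribed integer (Theorem~\ref{coloring-collapse}).
\item The integral tension and flow functions can have period dividing $48$ while their denominators are divisible by any prescribed power of $2$ (Theorem~\ref{flow-collapse}).
\end{itemize}
So in none of the three cases is the denominator bounded by a function of the period. For unrestricted rational polytopes, collapse of this size was found by McAllister and Woods \cite{MW}, and \cite{HTY} contains an analogue for non-central arrangements modulo~$k$. Our polytopes are much more constrained: they are cubes or central sections of cubes, cut by hyperplanes through the origin. We know of no earlier examples of collapse for these three functions.

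The degrees in these constructions grow with the denominator. In Section~\ref{degree-section} we show that for tensions and flows they must. In a fixed degree $r$, period at most $p$ forces the denominator to be at most $\exp(O_r(p^r))$, and for $r\ge6$ it can be as large as $\exp(cp)$ (Theorem~\ref{fixed-degree}). We also prove a converse to Kochol's theorems in degree at most three (Theorem~\ref{low-degree}). We have not been able to decide whether that converse holds in every degree; see Section~\ref{further-section}.

\section{Background}

Let $X$ be a finite cell complex of dimension $d$. We write $F$ for its set of $m$ \emph{facets} ($d$-cells), $R$ for its set of $n$ \emph{ridges} ($(d-1)$-cells), and $\bd\in\Z^{R\times F}$ for its top boundary matrix, of rank $\rho$. For $J\subseteq F$, the columns indexed by $J$ form the matrix $\bd_J$. A facet is a \emph{loop} if its column is zero, and a \emph{coloop} if its column is not in the real span of the others. The complexes with $D(X)=1$ are called \emph{strongly quasi-unimodular} in \cite{BBGM}. The \emph{period} of a quasipolynomial always means its least period.

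A \emph{coloring} is a row vector $c$ indexed by $R$, and it is \emph{proper} if $c\,\bd$ has no zero entry. A \emph{flow} is an element of $\ker\bd$. A \emph{tension} over $\Z_k$ is a vector of the form $c\,\bd$, and an integral tension is an integer vector in the real row space of $\bd$.

Every integer matrix without zero rows is the top boundary matrix of a pure complex of any given dimension $d\ge2$, obtained by attaching $d$-cells to a wedge of $(d-1)$-spheres. We may therefore specify a complex by listing the columns of $\bd$, as linear forms in the colors, or its rows, as linear equations for the flows.

\subsection{Inside-out Polytopes}

An \emph{inside-out polytope} \cite{inout} is a rational polytope $P$ together with a finite set of rational hyperplanes. Its \emph{regions} are the closures of the components into which the hyperplanes cut the relative interior of $P$, and its \emph{vertices} are the vertices of the regions. Its \emph{denominator} is the least positive integer $\delta$ such that $\delta v$ is integral for every vertex $v$. For $\chi_X$, the polytope is $[-1,1]^R$ and the hyperplanes are normal to the columns of $\bd$.

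Integral tensions and flows can be treated together.

\begin{definition}
Let $L\subseteq\R^F$ be a rational subspace of dimension $r\ge1$ that lies in no coordinate hyperplane, and let $\Lambda=L\cap\Z^F$. Put
\[
\nu_L(k)=\bigl|\{w\in\Lambda: 0<|w_f|<k\text{ for all }f\in F\}\bigr|.
\]
The corresponding inside-out polytope is $P=L\cap[-1,1]^F$, cut by the coordinate hyperplanes. We denote its denominator by $\delta_L$.
\end{definition}

Unless they vanish identically, $\varphi_X$ and $\tau_X$ are the functions $\nu_L$ for the kernel and the row space of $\bd$. Conversely, each $L$ is the kernel of one integer matrix and the row space of another, so each $\nu_L$ is both a flow function and a tension function. A point $v\in P$ is a vertex exactly when the coordinates $f$ with $v_f\in\{0,\pm1\}$ span the dual space $L^*$.

The quasipolynomial $\nu_L$ has degree $r$. Its period divides $\delta_L$, and its leading coefficient is the volume $V$ of $P$ relative to $\Lambda$. Write $E_Q$ for the Ehrhart quasipolynomial of a polytope $Q$. By \cite[Theorems 4.1 and 4.2]{inout}, reciprocity takes the form
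\begin{equation}\label{reciprocity}
\bar\nu_L(k):=(-1)^r\nu_L(-k)=\sum_{\text{regions }Q}E_Q(k)=\sum_U|\mu(U)|\,E_{P\cap U}(k).
\end{equation}
Here $U$ runs over the \emph{flats}, that is, the intersections of $L$ with coordinate subspaces, and $\mu(U)\ne0$ is the M\"obius function of the lattice of flats.

The one-dimensional flats, or \emph{lines}, are spanned by the nonzero vectors of minimal support. For a line $\ell$, let $c_\ell$ be the largest absolute value of an entry of a generator of $\ell\cap\Lambda$. We call $L$ \emph{regular} if $c_\ell=1$ for every line. By a theorem of Tutte \cite{TutteRegular}, this holds if and only if $L$ is the kernel of a totally unimodular matrix, and then $\delta_L=1$.

\subsection{Sums over Lattice Points}\label{sums}

We need two further standard facts. First, if $Q$ is a polytope with vertices in a lattice $\Lambda$ and $g$ is a polynomial, then $\sum_{w\in KQ\cap\Lambda}g(w)$ is a polynomial function of the positive integer $K$; see, e.g., \cite{BV}.

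Second, the sums $\sum_{w\in Q\cap\Lambda}e^{\xi(w)}$ extend to a valuation $Q\mapsto\sigma(Q;\xi)$ from rational polyhedra to meromorphic functions of the linear form $\xi$. This valuation vanishes on polyhedra containing a straight line. Brion's theorem says that its value on a polytope is the sum of its values on the tangent cones at the vertices \cite{Brion,Barvinok}.

\section{Modular Counting Functions}\label{modular-section}

In this section we find the periods of $\tau^*_X$ and $\varphi^*_X$. The method is not new. Tran and Yoshinaga \cite{TY} expressed such quasipolynomials through the layers of a toric arrangement, and the deduction of the period from that expression is due to \cite{HTY}; see also \cite{KT}. Sign and monotonicity properties of the coefficients, in a setting that includes flows, were studied by Chen and Wang \cite{CW} and by Cao and Fu \cite{CF}.

\subsection{Modular Tensions}

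\begin{proposition}
If $X$ has no loops, then the period of $\tau^*_X$ is $D(X)$.
\end{proposition}

\begin{proof}
Let $\gamma(k)=\prod_i\gcd(k,a_i)$, where the $a_i$ are the invariant factors of $\bd$. Each tension comes from $k^{n-\rho}\gamma(k)$ colorings, so $\chi^*_X(k)=k^{n-\rho}\gamma(k)\tau^*_X(k)$. Hence the period $p$ of $\tau^*_X$ divides $D(X)$. Since $\chi^*_X$ is monic, the leading coefficient of $\tau^*_X$ is $1/\gamma$. Thus $\gamma$, and with it $\chi^*_X$, has period dividing $p$. The period of $\chi^*_X$ is $D(X)$ by \cite[Theorem 1.2]{HTY}.
\end{proof}

\subsection{Modular Flows}

Put $r=m-\rho$. For $J\subseteq F$, consider the compact group
\[
G_J=\{w\in(\R/\Z)^F:\bd w=0,\ w_f=0\text{ for }f\in J\}.
\]
Its dimension is $r-\rho^*(J)$, where $\rho^*$ is the rank function of the dual $M^*$ of the column matroid of $\bd$. By the Smith normal form, its group of components $\pi_0(G_J)$ is a product of cyclic groups whose orders are the invariant factors of $\bd_{F\setminus J}$.

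A \emph{layer} is a component $C$ of some $G_J$. It is a coset of a torus, and we write $o(C)$ for its order modulo that torus. The coordinate of a coloop is constant on each component of $G_\varnothing$. We call a layer \emph{admissible} if no such coordinate is zero on it.

\begin{theorem}\label{modular-flow}
For every $X$, the period of $\varphi^*_X$ is the least common multiple of the orders of the admissible layers. It equals $D(X)$ if $X$ has no coloops, and it has the same prime divisors as $D(X)$ whenever $\varphi^*_X\ne0$. In particular, $\varphi^*_X$ is a polynomial if and only if it is zero or $X$ is strongly quasi-unimodular.
\end{theorem}

\begin{proof}
A layer $C$ contains $k^{\dim C}$ points killed by $k$ if $o(C)\mid k$, and none otherwise. Let $F_C$ be the set of coordinates that vanish on $C$. Then $C$ is a component of $G_J$ exactly when $J$ is a spanning subset of $F_C$ in $M^*$. Let $\mu(C)$ be the sum of $(-1)^{|J|}$ over these $J$. It is zero if $F_C$ contains a loop of $M^*$, that is, a coloop of $X$. Otherwise it is nonzero with sign $(-1)^{r-\dim C}$, by Rota's sign theorem \cite{Rota}. Inclusion--exclusion therefore gives
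\[
(-1)^r\varphi^*_X(-k)=\sum_{\substack{C\text{ admissible}\\ o(C)\mid k}}|\mu(C)|\,k^{\dim C}.
\]
The constituent for the class of $k$ equals the constituent for the class of $0$ only if every admissible $o(C)$ divides $k$. This proves the formula for the period. If there are no coloops, then all layers are admissible and the formula gives $D(X)$.

Now let $\varphi^*_X\ne0$, so that some component of $G_\varnothing$ is admissible, and let $q$ be a prime dividing $D(X)$. Choose $J$ such that $q$ divides $|\pi_0(G_J)|$. Replacing $J$ by a basis of $J$ in $M^*$ can only enlarge this group, so assume that $J$ is independent. Real flows take arbitrary values on $J$, so $G_J$ meets every component of $G_\varnothing$. Hence it has an admissible component $C$. If $q\nmid o(C)$, take $C'\in\pi_0(G_J)$ of order $q$. Each coloop coordinate is nonzero of order prime to $q$ on $C$, and is killed by $q$ on $C'$. So $C+C'$ is admissible, and $q$ divides its order.
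\end{proof}

\begin{example}
With coloops the period can be a proper divisor of $D(X)$. If
\[
\bd=\begin{bmatrix}2&0&0&0\\0&2&0&0\\1&1&2&-1\end{bmatrix},
\]
then the first three columns have invariant factors $1,2,4$. But $\varphi^*_X(k)$ is $0$ for odd $k$ and $k-2$ for even $k$, so its period is $2$.
\end{example}

\section{Integral Counting Functions and Period Collapse}\label{integral-section}

The proof of Theorem~\ref{modular-flow} works because all layers of one dimension contribute with the same sign. The vertices of an inside-out polytope obey no such rule. In this section we find small systems of equations in which their contributions cancel, and assemble these systems into chains.

\subsection{Integral Colorings}

In this subsection, put $K=k-1$ and $N=2K+1$. The number of solutions of a linear equation in a cube is a piecewise quasipolynomial function of the right-hand side. One expects a new piece to begin whenever the hyperplane passes through a vertex of the cube. In the next lemma it passes through the two vertices $\pm(K,K,-K)$ at $y=0$, yet the formula does not change there.

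\begin{lemma}\label{link}
For an integer $y$ with $|y|\le2K$, the number of $x\in\Z^3\cap[-K,K]^3$ with $x_1+x_2+2x_3=y$ is
\[
W(y)=\frac{N^2}{2}-\frac{y^2}{4}+\frac18+\frac38(-1)^y.
\]
\end{lemma}

\begin{proof}
By symmetry let $y\ge0$. We must count the pairs $(x_1,x_2)$ whose sum has the parity of $y$ and is at least $y-2K$. There are $\frac12(N^2+(-1)^y)$ pairs with the right parity. For $0\le j\le2K$, exactly $j+1$ pairs have sum $j-2K$. So the number of pairs to be discarded is
\[
(y-1)+(y-3)+\dots=\Bigl\lfloor\frac{y^2}{4}\Bigr\rfloor=\frac{y^2}4-\frac{1-(-1)^y}{8}.\qedhere
\]
\end{proof}

\begin{theorem}\label{coloring-collapse}
For all positive integers $p$ and $s$, there is a loopless cell complex $X$ such that $\chi_X$ has period $p$ and the denominator of its inside-out polytope is divisible by $s$.
\end{theorem}

\begin{proof}
Suppose first that $p=1$, and let $t=2s-1$. For $1\le i\le t$, take four ridges with colors $a_i,b_i,c_i,d_i$, and a facet with linear form $a_i+b_i-c_i-d_i$. Call the pairs
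\[
(c_i,d_i)\quad(1\le i\le t),\qquad (a_i,c_{i-1})\quad(1<i\le t),\qquad (b_i,c_{i+1})\quad(1\le i<t)
\]
\emph{links}. For each link $(u,u')$, add three new ridges with colors $x_1,x_2,x_3$, and a facet with linear form $x_1+x_2+2x_3-u+u'$.

To find a vertex, set all the linear forms equal to zero, give each added triple the value $(1,1,-1)$, and put $a_1=-1$ and $b_t=1$. Linked colors are then equal, so $2c_i=c_{i-1}+c_{i+1}$, where $c_0=-1$ and $c_{t+1}=1$. The unique solution has $c_i=-1+i/s$ and lies in $[-1,1]^R$. It is therefore a vertex, and $s$ divides the denominator.

To count proper colorings, we sum over the added triples first. By Lemma~\ref{link},
\[
\chi_X(k)=\sum_{w\in\Z^{4t}\cap[-K,K]^{4t}}\ \prod_{i=1}^t\bigl(1-[a_i+b_i=c_i+d_i]\bigr)\prod_{\text{links }(u,u')}\bigl(N^3-W(u-u')\bigr),
\]
where $w=(a_i,b_i,c_i,d_i)_i$ and brackets denote an indicator. After expansion, this is a finite sum of terms
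\begin{equation}\label{term}
\sum_{w\in KQ\cap\Z^{4t}}g(w,K)(-1)^{\lambda(w)}.
\end{equation}
Here $g$ is a polynomial, $\lambda$ is a sum of differences $u-u'$, and $Q$ is a product of copies of $[-1,1]^4$ and of its section by the hyperplane $a+b=c+d$.

At a vertex of this section, three coordinates are $\pm1$. The fourth is then odd, so it too is $\pm1$. Thus all vertices of $Q$ lie in $\{\pm1\}^{4t}$, and hence in the lattice $\Lambda'=\{w\in\Z^{4t}:\lambda(w)\text{ is even}\}$. Since $(-1)^{\lambda(w)}=2[w\in\Lambda']-1$, the first fact of Section~\ref{sums}, applied to $\Lambda'$ and to $\Z^{4t}$, shows that \eqref{term} is a polynomial in $K$. So $\chi_X$ is a polynomial.

For general $p$, add two more ridges and a facet with linear form $u-pu'$ in their colors. This multiplies $\chi_X$ by $N^2-2\lfloor K/p\rfloor-1$, which has period $p$. The new inside-out polytope is a product with the old one as a factor, so its denominator is still divisible by $s$.
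\end{proof}

\subsection{Integral Tensions and Flows}

For flows the variables must also be nonzero, and this creates a break at $y=0$ that is absent from Lemma~\ref{link}. We therefore use a system whose break at $y=0$ is present but cancels in an alternating sum.

Let $\QQ$ be the ring of quasipolynomials in $k$ with period dividing $48$. For $y\in\Z$, let $B(y)$ be the number of $x\in\Z^5$ with $0<|x_j|<k$ for all $j$ and
\begin{equation}\label{block}
x_1+2x_2+3x_3+6x_4=12y,\qquad x_1-x_3=2x_5.
\end{equation}
Note that $B(-y)=B(y)$.

\begin{lemma}\label{block-count}
There is a polynomial $\pi\in\QQ[y]$ such that, whenever $12|y|<k$,
\[
B(y)=\pi(y)+2\,[y=0]-16\max(y,0)^3.
\]
\end{lemma}

\begin{proof}
The first equation forces $x_1\equiv x_3\pmod 2$. So $x_5$ is automatically an integer with $|x_5|<k$, and it imposes only the condition $x_1\ne x_3$. Hence $B(y)$ is the coefficient of $z^{12y}$ in
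\[
G(z)=g(z)g(z^2)g(z^3)g(z^6)-g(z^4)g(z^2)g(z^6),
\]
where
\[
g(z)=\sum_{0<|x|<k}z^x=\frac{z^k}{z-1}-1+\frac{z^{-k}}{z^{-1}-1}.
\]
For $u=(1,2,3,6)$ or $u=(4,2,6)$, expand $\prod_jg(z^{u_j})=\sum_s z^{k(u\cdot s)}t_s(z)$. Here $s$ runs over the vectors with entries in $\{0,\pm1\}$, and
\[
t_s(z)=(-1)^{|\zero(s)|}\prod_{j\in\supp(s)}\frac1{z^{s_ju_j}-1},
\]
where $\zero(s)$ and $\supp(s)$ are the sets of zero and nonzero positions. Collecting terms gives $G(z)=\sum_{e\in\Z}z^{ke}G_e(z)$. The finitely many nonzero $G_e$ are rational functions independent of $k$. They are finite at $0$ and $\infty$, and their poles are twelfth roots of unity. So the coefficient $G_e[i]$ of $z^i$ in the expansion at $0$ vanishes for $i<0$, and for $i>0$ it is a quasipolynomial in $i$ with period dividing $12$.

We have $B(y)=\sum_eG_e[12y-ke]$. When $12|y|<k$, the terms with $e>0$ vanish, and the terms with $e<0$ add up to a polynomial $\pi\in\QQ[y]$.

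It remains to find $G_0$. The solutions of $u\cdot s=0$ are
\[
0,\ \pm(1,1,-1,0),\ \pm(1,1,1,-1)\qquad\text{and}\qquad 0,\ \pm(1,1,-1)
\]
for the two choices of $u$. For each of them $t_{-s}=(-1)^{|\supp(s)|}t_s$, so those with three nonzero entries cancel in pairs. The two zero vectors contribute $1-(-1)=2$. Therefore
\[
G_0(z)=2-\frac{2z^6}{(1-z)(1-z^2)(1-z^3)(1-z^6)}.
\]
The integer $6j$ has $3j^2+3j+1$ partitions into parts $1,2,3$, and hence $(j+1)^3$ partitions into parts $1,2,3,6$. So $G_0[0]=2$, and $G_0[12y]=-2(2y)^3$ for $y>0$.
\end{proof}

For the rest of this subsection, put
\[
K=\Bigl\lfloor\frac{k-1}{24}\Bigr\rfloor,\qquad I=\{w\in\Z:0<|w|\le K\}.
\]
Both $K$ and $(-1)^K$ belong to $\QQ$, and hence so do $\sum_{w=1}^Kw^j$ and $\sum_{w=1}^K(-1)^ww^j$ for all $j\ge0$.

\begin{definition}
Let $\Phi$ be an even function on $I$, depending on $k$, and let $e\ge0$. We say that $\Phi$ has \emph{type $e$} if there are $\alpha,\beta\in\QQ[w]$ with $\deg\beta<e$ such that, for all $k\ge1$,
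\begin{equation}\label{type}
\Phi(w)=\alpha(w)+(-1)^w\beta(w)\qquad(1\le w\le K).
\end{equation}
Thus type $0$ means that $\beta=0$.
\end{definition}

The factor $(1+z)^2$ in the next proof plays the same part as the sum rules in the theory of subdivision schemes \cite{CDM}.

\begin{lemma}\label{smoothing}
If $\Phi$ has type $e$, then $(T\Phi)(w)=\sum_{w'\in I}B(w-w')\Phi(w')$ has type $\max(e-2,0)$.
\end{lemma}

\begin{proof}
The function $T\Phi$ is even because $B$ and $\Phi$ are. For $w,w'\in I$ we have $12|w-w'|\le24K<k$, so Lemma~\ref{block-count} applies. For $1\le w\le K$ it gives
\begin{align*}
(T\Phi)(w)={}&\sum_{w'=1}^K\bigl(\pi(w-w')+\pi(w+w')-16(w+w')^3\bigr)\Phi(w')\\
&+2\Phi(w)-16\sum_{y=1}^{w-1}y^3\,\Phi(w-y).
\end{align*}
The first line belongs to $\QQ[w]$.

The second line is $\QQ$-linear in $(\alpha,\beta)$, so in treating it we may assume that $\alpha$ and $\beta$ have constant coefficients. Extend $\Phi$ to all $w\ge1$ by \eqref{type}, and put $f(z)=\sum_{w\ge1}\Phi(w)z^w$. This rational function is finite at $\infty$, has no poles except $\pm1$, and has a pole of order at most $e$ at $-1$. The second line is the coefficient of $z^w$ in $J(z)f(z)$, where
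\[
J(z)=2-16\sum_{y\ge1}y^3z^y=2-\frac{16z(1+4z+z^2)}{(1-z)^4}=\frac{2(1+z)^2(1-14z+z^2)}{(1-z)^4}.
\]
The product $Jf$ is again finite at $\infty$ with no poles except $\pm1$, and its pole at $-1$ has order at most $\max(e-2,0)$. So its coefficients for $w\ge1$ have the required form.
\end{proof}

\begin{theorem}\label{flow-collapse}
For every $a\ge0$ there is a subspace $L$ such that the period of $\nu_L$ divides $48$ and $\delta_L$ is divisible by $24\cdot2^a$. Thus both the integral flow function and the integral tension function can have period dividing $48$ and arbitrarily large denominator.
\end{theorem}

\begin{proof}
We define $L$ by equations. Take coordinates $w_0,\dots,w_t$ and $\hat w_0,\dots,\hat w_t$, subject to $\hat w_i=24w_i$. The conditions $0<|w_i|,|\hat w_i|<k$ then say that $w_i\in I$. For each $i\ge1$, join $w_{i-1}$ to $w_i$ by a step of one of two kinds:
\begin{itemize}
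\item a \emph{doubling} step is the equation $w_i=2w_{i-1}$;
\item a \emph{smoothing} step consists of five new coordinates subject to \eqref{block}, with $y=w_i-w_{i-1}$.
\end{itemize}
For $w\in I$, let $\Phi_i(w)$ count the solutions of the first $i$ steps in nonzero integers of absolute value less than $k$ that have $w_i=w$. Then $\Phi_0=1$ has type $0$. A smoothing step gives $\Phi_i=T\Phi_{i-1}$. If $\Phi_{i-1}$ has type $0$, with polynomial $\alpha$, then a doubling step gives
\[
\Phi_i(w)=\tfrac12\bigl(1+(-1)^w\bigr)\alpha(w/2)\qquad(1\le w\le K),
\]
which has type $1+\deg\alpha$. By Lemma~\ref{smoothing}, finitely many smoothing steps, in a number independent of $k$, bring us back to type $0$.

Use $a$ doubling steps, each followed by enough smoothing steps to restore type~$0$. Then $\nu_L(k)=2\sum_{w=1}^K\Phi_t(w)$ belongs to $\QQ$.

Setting all the coordinates $x_j$ of the smoothing steps equal to zero cuts out a line in $L$, on which $w_t=2^aw_0$. The point of this line with $\hat w_t=1$ has all its coordinates in $[0,1]$. It is therefore a vertex, and it has $w_0=1/(24\cdot2^a)$. Finally, $L$ lies in no coordinate hyperplane: all $w_i$ and $\hat w_i$ are nonzero at this vertex, and $x=(4,1,0,-1,2)$ and $x=(1,1,1,-1,0)$ solve \eqref{block} with $y=0$.
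\end{proof}

\section{Integral Tensions and Flows of Bounded Degree}\label{degree-section}

We now fix the degree $r=\dim L$. This is $\rho$ for the tension function of a complex, and $m-\rho$ for its flow function.

\subsection{The Extent of Collapse}

Let $\delta_r(p)$ be the supremum of $\delta_L$ over all $L$ of dimension $r$ for which $\nu_L$ has period at most $p$. The lower bound in the next theorem complements Theorem~\ref{flow-collapse}, since it makes large primes, rather than powers of $2$, disappear from the period.

\begin{theorem}\label{fixed-degree}
For every $r$ we have $\log\delta_r(p)=O_r(p^r)$. There is an absolute constant $c>0$ such that $\log\delta_r(p)\ge cp$ for all $r\ge6$ and all sufficiently large $p$.
\end{theorem}

\begin{proof}
\emph{The upper bound.} Let $\nu_L$ have period $p$. Then $j\mapsto\nu_L(pj)$ is an integer-valued polynomial with leading coefficient $p^rV$, so $r!\,p^rV\ge1$. Let $A\subseteq F$ index a basis of $L^*$, and let $\Delta_A$ be the index of the projection of $\Lambda$ in $\Z^A$. Since $P$ projects into $[-1,1]^A$, we have $V\le2^r/\Delta_A$. Hence $\Delta_A\le r!\,(2p)^r$. Every vertex $v$ has integer entries on some such $A$, and then $\Delta_Av\in\Lambda$. So $\delta_L$ divides $\lcm(1,2,\dots,r!\,(2p)^r)$, whose logarithm is $O_r(p^r)$ by Chebyshev's estimate.

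\emph{An auxiliary polytope.} For the lower bound it suffices to take $r=6$, because adding a free coordinate multiplies $\nu_L$ by $2k-2$ and preserves $\delta_L$. Put
\[
L_0=\{x\in\R^6:x_1+x_2=x_3+x_4\},\qquad\Lambda_0=L_0\cap\Z^6,\qquad z=3x_5-x_1-x_2,
\]
and let $P_0\subseteq L_0$ be defined by $|x_i|\le1$ for all $i$ and $|z|\le2$. Call a point of $P_0$ \emph{special} if it is determined, within $L_0$, by those equations $x_i=0,\pm1$ and $z=0,\pm2$ that it satisfies. There are finitely many special points. So we can fix an integer $N\ge1$ such that, for
\[
y=N^2(x_1-x_2)+N(x_5-x_6)+x_5,
\]
every special point with $|y|<2$ has $x_1=x_2$ and $x_5=x_6$.

We claim that the only special points with $0<|y|<2$ are $\pm\one$, where $\one=(1,\dots,1)$. At any special point $x_6\in\{0,\pm1\}$, since no other equation involves $x_6$. As $y=x_5=x_6$, we may assume after a change of sign that $x_5=x_6=1$. Then $z\le2$ gives $x_1=x_2\ge\frac12$. Motion in the direction $(1,-1,0,0,0,0)$ changes none of $x_3,\dots,x_6,z$, so the point can be special only if $x_1=x_2=1$. This forces $x_3=x_4=1$, which proves the claim. Note that $y=z=1$ at $\one$.

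\emph{The subspace and its vertices.} Fix an even integer $S>2N^2+2N+3$. For an integer $M>N+1$, let $L$ be the copy of $L_0\times\R$ in which the point $(x,h)$ has the coordinates
\[
x_i,\quad h,\quad Sx_i,\quad\tfrac S2z,\quad SMh,\quad y-qh,
\]
where $1\le i\le6$ and $q$ runs over the primes with $M<q<2M$. Then $\Lambda=\Lambda_0\times\Z$ and $SP=P_0\times[-1/M,1/M]$. The coordinates $x_i$, $h$ and $y-qh$ have absolute value less than $1$ throughout $P$.

Let $v=(x,h)/S$ be a vertex. If $h\in\{0,\pm1/M\}$, then $x$ is determined by setting five of the forms $x_1,\dots,x_6,z,y$ equal to numbers in $\frac1M\Z$. By Cramer's rule, $CSMv\in\Lambda$ for a positive integer $C$ independent of $M$ and $v$. Otherwise $0<|h|<1/M$. Then exactly one form $y-qh$ vanishes at $v$, and $x$ is special with $0<|y|<2$. So $v=\pm v_q$, where $v_q=(\one,1/q)/S$. Conversely, each $v_q$ is a vertex. Hence every prime between $M$ and $2M$ divides $\delta_L$, and $\log\delta_L\ge(1+o(1))M$ by the prime number theorem. It remains to show that the period of $\nu_L$ divides $CSM$, for then we may take $M=\lfloor p/(CS)\rfloor$.

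\emph{The period.} Fix a generic linear form $\xi$ on $L$. For a vertex $v$ of a region $Q$, let $\Gamma_{Q,v}$ be the cone generated by $Q-v$. By \eqref{reciprocity} and Brion's theorem, $\bar\nu_L(k)=\sum_vb_v(k)$, where $b_v(k)$ is the constant term at $t=0$ of
\begin{equation}\label{local}
\sum_{Q\ni v}\sigma(kv+\Gamma_{Q,v};t\xi).
\end{equation}
After division by $e^{kt\xi(v)}$, this expression depends only on $kv$ modulo $\Lambda$. So $b_v$ is a quasipolynomial whose period divides the denominator of $v$. This settles all vertices other than the $\pm v_q$. We treat $v=v_q$; the argument for $-v_q$ is the same.

Let $\Gamma=\{x\in L_0:x_i\le0\text{ for all }i\}$. Two regions contain $v_q$, and their cones are the two halves of $\Gamma\times\R$ on either side of the hyperplane $y=qh$. Since $\Gamma\times\R$ contains a straight line, \eqref{local} equals the value of $\sigma$ on the intersection of the two translated cones. The lattice points of this intersection correspond to the $x\in\Lambda_0$ with $q\mid y(x)$ and $x_i\le\lfloor k/S\rfloor$ for all $i$. Writing $\eta(x)=\xi(x,y(x)/q)$, we see that \eqref{local} is the meromorphic function
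\[
\frac1q\sum_{\omega^q=1}\ \sum_{x\in\lfloor k/S\rfloor\one+(\Gamma\cap\Lambda_0)}\omega^{y(x)}e^{t\eta(x)}.
\]
The term with $\omega=1$ contributes to $b_v$ a polynomial in $\lfloor k/S\rfloor$. For the other terms we use the identity
\[
\sum_{x\in\Gamma\cap\Lambda_0}\ \prod_{i=1}^6Z_i^{-x_i}
=\frac{1-Z_1Z_2Z_3Z_4}{(1-Z_5)(1-Z_6)\prod_{i\in\{1,2\}}\prod_{j\in\{3,4\}}(1-Z_iZ_j)}.
\]
It holds because the monomials on the left are generated by the six monomials in the denominator, subject to the single relation $(Z_1Z_3)(Z_2Z_4)=(Z_1Z_4)(Z_2Z_3)$. At $t=0$ we must substitute
\[
(Z_1,\dots,Z_6)=\bigl(\omega^{-N^2},\ \omega^{N^2},\ 1,\ 1,\ \omega^{-N-1},\ \omega^N\bigr).
\]
The numerator vanishes. For $\omega\ne1$ the denominator does not, because $q$ is a prime greater than $N+1$. So these terms contribute nothing, and the period of $b_v$ divides~$S$.
\end{proof}

\subsection{Degree at Most Three}

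The next proof uses the symmetry of $E_{P\cap U}$ about $k=-\frac12$, which was noted for graphs by Beck and Zaslavsky \cite{BZflows}.

\begin{theorem}\label{low-degree}
If $\dim L\le3$, then $\nu_L$ is a polynomial if and only if $L$ is regular.
\end{theorem}

\begin{proof}
If $L$ is regular, then $\delta_L=1$ and $\nu_L$ is a polynomial. Conversely, suppose that $\nu_L$ is a polynomial. For a flat $U$, the relatively interior lattice points of $(k+1)(P\cap U)$ are the lattice points of $k(P\cap U)$. By Ehrhart--Macdonald reciprocity, $E_{P\cap U}(-1-k)=(-1)^{\dim U}E_{P\cap U}(k)$. So \eqref{reciprocity} shows that
\[
\Omega(k):=\tfrac12\bigl(\bar\nu_L(k)-\bar\nu_L(-1-k)\bigr)=\sum_{\dim U\text{ odd}}|\mu(U)|\,E_{P\cap U}(k)
\]
is a polynomial. For a line $\ell$ we have $E_{P\cap\ell}(k)=2\lfloor k/c_\ell\rfloor+1$.

If $r\le2$, then only lines occur in this sum, and $\Omega$ is linear. Its slope equals both $2\sum_\ell|\mu(\ell)|/c_\ell$ and $\Omega(1)-\Omega(0)=2\sum_{c_\ell=1}|\mu(\ell)|$. Hence every $c_\ell$ is $1$.

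Now let $r=3$. The cubic $\Omega$ has leading coefficient $V$ and satisfies $\Omega(-1-k)=-\Omega(k)$, so
\begin{equation}\label{cubic}
\Omega(k)=\Omega(0)(2k+1)+\tfrac V2\,k(k+1)(2k+1).
\end{equation}
Let $N$ be the number of nonzero lattice points of $P$, and let $b=\sum_{c_\ell>1}|\mu(\ell)|$. Evaluating \eqref{cubic} at $k=1$ gives
\begin{equation}\label{volume}
3V=N-2-2b.
\end{equation}

Suppose that the lattice points of $P$ span $L$. The nonzero ones lie on the boundary of $P$, and hence on the boundary of their convex hull. A triangulation of the latter boundary that uses all $N$ of them has $2N-4$ triangles. Each triangle forms, with the origin, a lattice tetrahedron of volume at least $\frac16$. So $3V\ge N-2$, and \eqref{volume} gives $b=0$. Thus $L$ is regular.

Suppose instead that the lattice points of $P$ lie in a two-dimensional subspace $H$ of $L$. Some pair of coordinates is injective on $H$, so $N\le8$, and \eqref{volume} gives $b\le2$. Every line $\ell\not\subseteq H$ has $c_\ell>1$, and there is such a line because the lines span $L$. Therefore
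\begin{equation}\label{few}
1\le\sum_{\ell\not\subseteq H}|\mu(\ell)|\le2.
\end{equation}
Call the two-dimensional flats \emph{planes}; then $|\mu(\ell)|+1$ is the number of planes containing $\ell$. Intersect the planes other than $H$ with a translate of $H$ that misses the origin. We obtain an arrangement of affine lines whose crossing points correspond to the $\ell$ in \eqref{few}. Start with two of these affine lines that cross. Each further one increases the sum in \eqref{few} by the number of points in which it meets the earlier ones, which is at least $1$. So there is at most one further affine line, and it is concurrent with the first two or parallel to one of them. Allowing for $H$ itself, we conclude that there are either three planes, or four planes of which three share a line.

In both cases there is a line $\ell$ contained in all planes but one, say $L'$. Every coordinate vanishes on $\ell$ or on $L'$, so $L=\ell\oplus L'$ with disjoint supports. Let $A$ and $\lambda$ be the lattice area and the lattice perimeter of the polygon $P\cap L'$. Each of its edges is at lattice distance at most $1$ from the origin, so $2A\le\lambda$. By Pick's theorem, for $k$ divisible by $\delta_L$,
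\[
E_P(k)=\Bigl(\frac{2k}{c_\ell}+1\Bigr)\Bigl(Ak^2+\frac\lambda2k+1\Bigr).
\]
The coefficient of $k^2$ in $\Omega$ is thus $A+\lambda/c_\ell\ge A+2A/c_\ell$. By \eqref{cubic} it equals $\frac32V=3A/c_\ell$. Hence $c_\ell=1$. Now $\nu_L(k)=(2k-2)\nu_{L'}(k)$, so $\nu_{L'}$ is a polynomial. By the case $r=2$, the subspace $L'$ is regular, and therefore so is $L$.
\end{proof}

\section{Further Directions}\label{further-section}

Three questions about integral tensions and flows remain open.

\begin{enumerate}
\item Is there a subspace $L$ that is not regular but for which $\nu_L$ is a polynomial? By Theorem~\ref{low-degree} it would have dimension at least four. Theorem~\ref{flow-collapse} shows that a negative answer cannot come from a lower bound on the period that tends to infinity with the denominator.

\item Is there a constant $p$ such that every positive integer divides $\delta_L$ for some $L$ with period at most $p$? Theorem~\ref{flow-collapse} gives this for the powers of $2$, and Theorem~\ref{coloring-collapse} gives the analogue for colorings with $p=1$.

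\item Theorem~\ref{fixed-degree} places $\log\delta_r(p)$ between constant multiples of $p$ and $p^r$ when $r\ge6$. What is the correct exponent?
\end{enumerate}

\end{document}
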